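\documentclass[12pt,a4paper]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Homothetic Submersions $\&$ the Maximum Principle]{Horizontally
Homothetic Submersions and the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ou and Wilhelm that, on a compact
manifold of nonnegative sectional curvature, horizontally homothetic
submersions have constant dilation. The method also covers complete manifolds.
\end{abstract}

\maketitle

By O'Neill's horizontal curvature equation \cite{On}, the image of a
nonnegatively curved manifold under a Riemannian submersion is nonnegatively
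curved, and it often has more positive curvature than the domain. The same is
true of ``horizontally homothetic'' submersions, which are allowed to stretch
each horizontal space by a factor that is constant along horizontal curves.
Ou and Wilhelm \cite{OW} discovered that in the compact case this freedom
cannot be used.

\medskip

\noindent \textbf{Main Theorem} (Ou--Wilhelm). \emph{Let $M$ be a compact
Riemannian manifold whose sectional curvature is nonnegative, and let
$\pi :M\longrightarrow B$ be a horizontally homothetic submersion. Then $\pi$
becomes a Riemannian submersion when the metric of $B$ is multiplied by a
suitable constant.}

\medskip

Here we prove this by applying the second derivative test at a single point.
The only other ingredient is a three-line computation with the definition of
the curvature tensor.

Our manifolds are connected and have no boundary. We assume $\dim B\geq 1$,
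since otherwise there is nothing to prove. As usual, a vector is vertical if it
lies in $\ker d\pi$, and horizontal if it is orthogonal to $\ker d\pi$.

\begin{definition}
Let $\pi :M\longrightarrow B$ be a submersion between Riemannian manifolds.
Suppose that $\lambda$ is a smooth positive function on $M$ such that
$\grad \lambda$ is vertical and
\begin{equation*}
|d\pi (x)|=\lambda |x|\quad \text{whenever }x\text{ is horizontal.}
\end{equation*}
We then say that $\pi$ is horizontally homothetic with dilation $\lambda$.
\end{definition}

So the task is to show that $\lambda$ is constant. Two standard examples, both
listed in \cite{OW}, show what can happen without the hypotheses.

\begin{example}
The map $x\longmapsto x/|x|$ from the flat, incomplete manifold
$\mathbb{R}^{n}\setminus \{0\}$ to $S^{n-1}$ has dilation $1/|x|$.
\end{example}

\begin{example}
\label{hyperbolic}
Forgetting the last coordinate maps the hyperbolic upper half space
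$\{x_{n}>0\}$ to Euclidean $\mathbb{R}^{n-1}$ with dilation $\lambda =x_{n}$.
Here the curvature is $-1$ and $|\grad \ln \lambda |\equiv 1$.
\end{example}

The argument of \cite{OW} adapts O'Neill's tensors $A$ and $T$ to this setting
and expresses through them the curvature of a plane spanned by $\grad \lambda$
and a horizontal vector. The resulting terms are estimated along entire
horizontal lifts of geodesics near the level where $\lambda$ is largest. This
involves holonomy displacements, and an average over an interval on which the
lift is almost periodic. We owe the choice of planes to \cite{OW}, but use none
of the results proved there. Our proof differs in two choices: we work where
the \emph{gradient} of $\lambda ^{2}$ is longest, and we extend the horizontal
vector to a \emph{gradient} field.

Maximizing the length of a gradient is a classical device, associated with
Bernstein and Bochner. The closest precedent we know for its use here is the
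work of Evans \cite{Ev} on smooth infinity-harmonic functions $u$ on Euclidean
domains. Away from its critical points, such a function is a horizontally
homothetic submersion to $\mathbb{R}$ with dilation $|\grad u|$, and Evans
used the maximum principle to prove a Harnack inequality for this dilation.

We write $D_{V}f$ for the derivative of a function $f$ along $V$, and set
\begin{equation*}
R(X,V)V=\nabla _{X}\nabla _{V}V-\nabla _{V}\nabla _{X}V-\nabla _{[X,V]}V.
\end{equation*}
The computation we need is the following.

\begin{lemma}
\label{gradients}
If $X$ and $V$ are gradient fields with $\langle X,V\rangle \equiv 0$, then
\begin{equation}
\langle R(X,V)V,X\rangle =\tfrac{1}{2}\big(\Hess |V|^{2}\big)(X,X)
+\tfrac{1}{2}D_{V}D_{V}|X|^{2}-3|\nabla _{V}X|^{2}.  \label{curv}
\end{equation}
\end{lemma}

\begin{proof}
The operators $\nabla X$ and $\nabla V$ are Hessians, hence self-adjoint.
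Therefore
\begin{equation*}
\nabla _{V}V=\tfrac{1}{2}\grad |V|^{2}\quad \text{and}\quad
\nabla _{X}V+\nabla _{V}X=\grad \langle X,V\rangle =0.
\end{equation*}
In particular $[X,V]=2\nabla _{X}V$, and the three terms of the curvature are
\begin{align*}
\langle \nabla _{X}\nabla _{V}V,X\rangle
&=\tfrac{1}{2}\big(\Hess |V|^{2}\big)(X,X), \\
-\langle \nabla _{V}\nabla _{X}V,X\rangle
&=\langle \nabla _{V}\nabla _{V}X,X\rangle
=\tfrac{1}{2}D_{V}D_{V}|X|^{2}-|\nabla _{V}X|^{2}, \\
-\langle \nabla _{[X,V]}V,X\rangle
&=-\langle \nabla _{X}V,[X,V]\rangle =-2|\nabla _{V}X|^{2}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $V=\grad \lambda ^{2}$, and let $p\in M$ be a point where $|V|^{2}$ attains
its maximum. Take any smooth function $u$ on $B$ with $du\neq 0$ at $\pi (p)$,
and put
\begin{equation*}
X=\grad (u\circ \pi ),\qquad c=|du|^{2}\circ \pi .
\end{equation*}
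Since $u\circ \pi$ is constant on the fibers, $X$ is horizontal. Since $d\pi$
maps each horizontal space onto a tangent space of $B$ and multiplies lengths
by $\lambda$, we have $|X|^{2}=c\lambda ^{2}$. The field $V$ is vertical, so
$\langle X,V\rangle \equiv 0$ and $D_{V}c\equiv 0$. Hence
\begin{equation}
D_{V}|X|^{2}=c\,|V|^{2}\quad \text{and}\quad
D_{V}D_{V}|X|^{2}=c\,D_{V}|V|^{2}.  \label{along V}
\end{equation}

At the maximum point $p$ we have $\Hess |V|^{2}\leq 0$ and $D_{V}|V|^{2}=0$. So
(\ref{curv}) and (\ref{along V}) give, at $p$,
\begin{equation*}
0\leq \langle R(X,V)V,X\rangle \leq -3|\nabla _{V}X|^{2}.
\end{equation*}
Thus $\nabla _{V}X=0$ at $p$, and there
\begin{equation*}
c\,|V|^{2}=D_{V}|X|^{2}=2\langle \nabla _{V}X,X\rangle =0.
\end{equation*}
As $c(p)>0$, the maximum of $|V|^{2}$ is zero. So $\lambda$ is constant, and
$\pi$ is a Riemannian submersion once the metric of $B$ is multiplied by
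$\lambda ^{-2}$.
\end{proof}

\begin{remark}
No novelty is claimed for the identity (\ref{curv}) itself. On a surface it is
the classical formula for the Gauss curvature in orthogonal coordinates. When
$X$ and $V$ are unit fields, it is O'Neill's horizontal curvature equation for
a Riemannian submersion to the Euclidean plane.
\end{remark}

\section*{Complete Manifolds}

The proof of the Main Theorem is finished. We add that compactness served only
to produce the point $p$, and that approximate maxima do just as well. They are
supplied by the following result of Omori \cite{Om}, which we state for minima.

\medskip

\noindent \textbf{Theorem} (Omori). \emph{Let $M$ be complete with sectional
curvature bounded below, and let $\psi$ be a smooth function on $M$ that is
bounded below. Then there are points $p_{j}\in M$ with
$\psi (p_{j})\rightarrow \inf \psi$ such that, at $p_{j}$, we have
$|\grad \psi |<1/j$ and $(\Hess \psi )(x,x)>-1/j$ for all unit vectors $x$.}

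\medskip

Combining this with Lemma \ref{gradients} gives an estimate for the dilation,
which is sharp by Example \ref{hyperbolic}.

\begin{theorem}
\label{complete}
Let $M$ be complete with sectional curvature at least $-k^{2}$, where
$k\geq 0$. Then the dilation of any horizontally homothetic submersion
$\pi :M\longrightarrow B$ satisfies
\begin{equation*}
|\grad \ln \lambda |\leq k.
\end{equation*}
In particular, the Main Theorem holds with ``complete'' in place of
``compact''.
\end{theorem}

\begin{proof}
This time let $V=\grad \ln \lambda$ and $w=|V|^{2}$. Given any $p\in M$, define
$X$ and $c$ as before, scaling $u$ so that $|X|=1$ at $p$. From
$|X|^{2}=c\lambda ^{2}$ and $D_{V}c=0$ we get $D_{V}|X|^{2}=2w|X|^{2}$. So at
$p$,
\begin{equation*}
\tfrac{1}{2}D_{V}D_{V}|X|^{2}=D_{V}w+2w^{2}\quad \text{and}\quad
|\nabla _{V}X|\geq \langle \nabla _{V}X,X\rangle =w.
\end{equation*}
Since $\langle R(X,V)V,X\rangle \geq -k^{2}w$ at $p$, Lemma \ref{gradients}
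yields
\begin{equation}
w(w-k^{2})\leq \tfrac{1}{2}(\Hess w)(X,X)+D_{V}w.  \label{w}
\end{equation}

We do not yet know that $w$ is bounded, so we use a substitution of Yau
\cite{Ya} and set $\psi =(1+w)^{-1/2}$. Inserting $w=\psi ^{-2}-1$ on the right
of (\ref{w}) and multiplying by $\psi ^{4}$, we obtain
\begin{equation*}
\frac{w(w-k^{2})}{(1+w)^{2}}\leq
-\psi \,(\Hess \psi )(X,X)+3(D_{X}\psi )^{2}-2\psi D_{V}\psi .
\end{equation*}
Now take $p=p_{j}$, where the $p_{j}$ are Omori's points for $\psi$. Because
$0<\psi \leq 1$ and $\psi |V|\leq 1$, the right side is at most $6/j$. On the
other hand $w(p_{j})\rightarrow \sup w$. If $\sup w>k^{2}$, the left side
therefore has a positive limit, equal to $1$ when $\sup w=\infty$. This is
impossible, so $w\leq k^{2}$.
\end{proof}

\begin{remark}
For maps $\mathbb{R}^{n}\longrightarrow \mathbb{R}$, Theorem \ref{complete}
follows from the known fact that smooth entire infinity-harmonic functions are
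affine. This goes back to Aronsson for $n=2$ and to Evans \cite{Ev} in higher
dimensions; see the introduction of \cite{AMMP}.
\end{remark}

\begin{thebibliography}{AMMP}

\bibitem[AMMP]{AMMP} D. J. Ara\'ujo, M. Magliaro, L. Mari, and L. F. Pessoa,
\emph{On splitting complete manifolds via infinity harmonic functions},
arXiv:2310.07877.

\bibitem[Ev]{Ev} L. C. Evans, \emph{Estimates for smooth absolutely minimizing
Lipschitz extensions}, Electron. J. Differential Equations \textbf{1993},
no.~3, 1--9.

\bibitem[Om]{Om} H. Omori, \emph{Isometric immersions of Riemannian manifolds},
J. Math. Soc. Japan \textbf{19} (1967), 205--214.

\bibitem[On]{On} B. O'Neill, \emph{The fundamental equations of a submersion},
Michigan Math. J. \textbf{13} (1966), 459--469.

\bibitem[OW]{OW} Y.-L. Ou and F. Wilhelm, \emph{Horizontally homothetic
submersions and nonnegative curvature}, Indiana Univ. Math. J. \textbf{56}
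(2007), 243--261. Our comparisons refer to the version arXiv:math/0602024.

\bibitem[Ya]{Ya} S.-T. Yau, \emph{A general Schwarz lemma for K\"ahler
manifolds}, Amer. J. Math. \textbf{100} (1978), 197--203.

\end{thebibliography}

\end{document}
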